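\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\nb}{\overline{\mathbf{n}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}

\title{The true size of the error term for the Andrews spt-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Locus Dawsey and Masri, and later Gonz\'alez, proved effective asymptotic formulas for the smallest parts function $\spt(n)$. Their main terms are the first terms of an exact formula of Ahlgren and Andersen. We bound the error after any number $N$ of terms. For almost all $n$ it is $O(\sqrt{n/N}(\log n)^{3/2+\e})$, simultaneously for all $\sqrt n\le N\le n^{2-\e}$. We show that $\sqrt{n/N}$ is the correct order by proving an asymptotic formula for the mean square, and that no power of $\log n$ suffices for all $n$. For almost all $n$, every partial sum with at least $n(\log n)^{2+\e}$ terms rounds to $\spt(n)$. The main tool is a large sieve inequality for Maass forms of weight $1/2$.
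\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The function $\spt(n)$ of Andrews \cite{An} counts the occurrences of the least part in all partitions of $n$. For instance, the list
\[
\underline5,\quad 4+\underline1,\quad 3+\underline2,\quad 3+\underline1+\underline1,\quad 2+2+\underline1,\quad 2+\underline1+\underline1+\underline1,\quad \underline1+\underline1+\underline1+\underline1+\underline1
\]
shows that $\spt(5)=14$. Put $\lambda=\lambda(n):=\pi\sqrt{24n-1}/6$. Locus Dawsey and Masri \cite[Theorem 1.1]{LM} made an asymptotic formula of Bringmann \cite{B} effective by proving that
\begin{equation}\label{LM}
\Big|\spt(n)-\frac{\sqrt3}{\pi\sqrt{24n-1}}e^{\lambda}\Big|<(3.59\times10^{22})2^{q(n)}(24n-1)^2e^{\lambda/2},
\end{equation}
with an explicit $q(n)\sim\log n/\log\log n$. Gonz\'alez \cite{Go} lowered the right side to $4.1e^{\lambda/2}$, and to $8e^{\lambda/3}$ when a second main term is included.

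These main terms come from the conditionally convergent series of Ahlgren and Andersen \cite[Theorem 1]{AA1}. When its Bessel functions are written out, that series is
\begin{equation}\label{exact}
\spt(n)=\frac1{\sqrt3}\sum_{c=1}^\infty\frac{A_c(n)}{\sqrt c}\,w\Big(\frac\lambda c\Big),\qquad w(x):=\frac{\sinh x}{x}-e^{-x}.
\end{equation}
Here
\[
A_c(n):=\sum_{\substack{d\bmod c\\(d,c)=1}}e^{\pi is(d,c)}e(-dn/c),\qquad e(x):=e^{2\pi ix},
\]
and $s(d,c)$ is the Dedekind sum. The function $w$ is increasing on $[0,\infty)$, with $w(x)\sim x$ as $x\to0$ and $w(x)\sim e^x/2x$ as $x\to\infty$. For real $N>0$, define the error term $R(n,N)$ by
\[
\spt(n)=\frac1{\sqrt3}\sum_{c\le N}\frac{A_c(n)}{\sqrt c}\,w\Big(\frac\lambda c\Big)+R(n,N).
\]
Our first result bounds this error for every truncation.

\begin{theorem}\label{upper}
Let $\e>0$. For all integers $n,N\ge1$, we have
\[
|R(n,N)|\le M(n)\,\sqrt N\,w\Big(\frac{\lambda}{N+1}\Big)\Big((\log 2N)^{3/2+\e}+\frac{N^{1/6+\e}}{n^{1/3}}\Big),
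\]
where $M(n)$ depends only on $n$ and $\e$, and satisfies
\[
\sum_{n\le X}M(n)^2\le C(\e)X\qquad(X\ge1)
\]
with an effectively computable constant $C(\e)$.
\end{theorem}

Since $M(n)\ll\sqrt n$, we get $R(n,N)\ll_Ne^{\lambda/(N+1)}$ for every $n$. Apart from the numerical constants, the cases $N=1,2$ contain \eqref{LM} and the bounds of Gonz\'alez. The main interest is in the range $N\ge\sqrt n$, where the error is no longer exponentially large. There Theorem \ref{upper} shows that for almost all $n$ (that is, outside a set of density zero),
\begin{equation}\label{aa}
R(n,N)\ll\sqrt{n/N}\,(\log n)^{3/2+\e}\qquad\text{for all }\sqrt n\le N\le n^{2-\e}.
\end{equation}

An asymptotic formula for $\spt(n)$ with a power-saving error term was given in \cite{BBMS}. The strongest estimate for individual $n$ that we know of in the literature is due to Andersen and Wu \cite[Section 2]{AW}, who proved that $\sum_{c\le x}A_c(n)/c\ll(x^{1/6}+n^{2/9})(nx)^\e$. By partial summation it gives
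\begin{equation}\label{AW}
R(n,N)\ll\sqrt{n/N}\,(N^{1/6}+n^{2/9})N^\e\qquad(N\ge\sqrt n).
\end{equation}
At the classical truncation $N\asymp\sqrt n$, the exponent of $n$ is $17/36$ in \eqref{AW} and $1/4$ in \eqref{aa}. The bound \eqref{aa} has the strength predicted by the Linnik--Selberg conjecture for $A_c(n)$.

We next show that the factor $\sqrt{n/N}$ is optimal. For $\alpha>0$ define
\[
E_\alpha(n):=\sqrt{\alpha/\lambda}\;R(n,\alpha\lambda).
\]
Thus for $N=\alpha\lambda$ we have $R(n,N)=\lambda N^{-1/2}E_\alpha(n)$, and $\lambda N^{-1/2}\asymp\sqrt{n/N}$.

\begin{theorem}\label{meansquare}
There is a continuous function $v:(0,\infty)\to(0,\infty)$, given by \eqref{vdef}, with the following properties. Fix $\alpha_0>0$ and $0<\e<1$.
\begin{enumerate}
\item There is a $\delta=\delta(\e)>0$ such that, uniformly for $\alpha_0\le\alpha\le X^{3/2-\e}$,
\[
\frac1X\sum_{X\le n<2X}|E_\alpha(n)|^2=v(\alpha)+O(X^{-\delta}).
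\]
\item If $X\to\infty$, $A\ge\alpha_0$ and $\log A=o(X)$, then
\[
\int_A^{2A}\frac1X\sum_{X\le n<2X}|E_\alpha(n)|^2\,\frac{d\alpha}\alpha=\int_A^{2A}v(\alpha)\frac{d\alpha}\alpha+o(1).
\]
\item For all $A\ge\alpha_0$ we have $v(A)\ll1$ and $\int_A^{2A}v(\alpha)\,d\alpha/\alpha\gg1$.
\end{enumerate}
\end{theorem}

In particular, for each fixed $\alpha$ the root mean square of $R(n,\alpha\lambda)$ has order exactly $n^{1/4}$. However, the typical error is smaller than this, and the largest errors are much larger.

\begin{theorem}\label{typical}
\mbox{}
\begin{enumerate}
\item As $X\to\infty$, uniformly for $\alpha_0\le\alpha\le X^{3/2-\e}$, we have
\[
\frac1X\sum_{X\le n<2X}|E_\alpha(n)|\to0.
\]
In particular, for fixed $\alpha$ we have $R(n,\alpha\lambda)=o(n^{1/4})$ for almost all $n$.
\item There is an absolute constant $c_0>0$ such that for each fixed $\alpha>0$,
\[
|R(n,\alpha\lambda)|>n^{1/4}\exp\Big(\frac{c_0\log n}{\log\log n}\Big)
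\]
for infinitely many $n$.
\end{enumerate}
\end{theorem}

Hence \eqref{aa} is false without an exceptional set, whatever power of $\log n$ is allowed.

These theorems also tell us how many terms of \eqref{exact} are needed to compute $\spt(n)$. Let $N_0(n)$ be the least positive integer such that $|R(n,N)|<1/2$ for all $N\ge N_0(n)$. The bound \eqref{AW} gives $N_0(n)\ll n^{3/2+\e}$.

\begin{corollary}\label{round}
For each $\e>0$ we have $N_0(n)\le n(\log n)^{2+\e}$ for almost all $n$. On the other hand, $\limsup_{n\to\infty}N_0(n)/n=\infty$.
\end{corollary}

\textbf{Remark}. If $w(x)$ is replaced by $\cosh x-(\sinh x)/x$, then \eqref{exact} becomes Rademacher's series for $(24n-1)p(n)/12$. For fixed $\alpha$, our proofs of Theorem \ref{meansquare} (1), of the positivity of $v(\alpha)$, and of Theorem \ref{typical} use only that the series converges and that $w$ is entire, zero at $0$ and positive on $(0,\infty)$. So the error in Rademacher's formula for $p(n)$ after $\alpha\lambda$ terms has root mean square of order $n^{-3/4}$, and is $o(n^{-3/4})$ for almost all $n$. Ahlgren and Andersen \cite[Section 1]{AA2} noted that the Linnik--Selberg conjecture would give the exponent $-3/4+\e$, and reported computations suggesting that this is optimal. Our results prove that it is.

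\vspace{0.1in}

\textbf{Remark}. We do not prove that $R(n,\alpha\lambda)\ll n^{1/4+\e}$ for every $n$. This consequence of the Linnik--Selberg conjecture remains open. Also, our lower bounds hold in mean square and for infinitely many $n$; we do not prove them for almost all $n$.

\vspace{0.1in}

The proof of \eqref{LM} estimates the terms of a trace of singular moduli one at a time, and so does not detect cancellation between them. We instead expand $E_\alpha(n)$ in the Fourier coefficients of Maass forms of weight $1/2$, using the Kuznetsov formula of \cite{AA2}. This expansion does not converge absolutely, and we need cancellation in it for spectral parameters almost as large as $n$. The next theorem supplies that cancellation. The spectral parameters $r_j$ and the normalized coefficients $b_j(D)$, $D\equiv1\pmod{24}$, are defined in Section \ref{maass}.

\begin{theorem}\label{sieve}
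For $X\ge1$, $1\le\Delta\le T$ and any complex numbers $x_j$, we have
\[
\sum_{X\le|D|\le2X}\Big|\sum_{T\le r_j\le T+\Delta}x_jb_j(D)\Big|^2\ll(X+T\Delta)\sum_{T\le r_j\le T+\Delta}|x_j|^2,
\]
with an absolute and effective implied constant.
\end{theorem}

In weight zero, inequalities of this shape, with an extra factor $(TX)^\e$, are due to Deshouillers and Iwaniec \cite{DI} and Jutila \cite{J}. Our proof chooses test vectors in the Kirillov model, as Bruggeman and Motohashi do in \cite{BM}. It then thickens a closed horocycle, in the spirit of Bernstein and Reznikov \cite{BR} and Venkatesh \cite{V}.

\vspace{0.1in}

\textbf{Organization}. Section \ref{maass} collects the facts we need about Maass forms. Theorem \ref{sieve} is proved in Section \ref{s3}. Theorems \ref{upper}, \ref{meansquare} and \ref{typical} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, and Corollary \ref{round} in Section \ref{s7}. Implied constants may depend on $\e$ and $\alpha_0$.

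\section{Maass forms and the Kirillov model}\label{maass}

Let $\chi$ be the multiplier system of the Dedekind eta function. We recall some facts from \cite{AA2}. The Laplacian of weight $1/2$ and multiplier $\chi$ on $SL_2(\Z)$ has discrete spectrum. The orthogonal complement of $y^{1/4}\eta$ has a basis $u_1,u_2,\dots$ of Hecke--Maass cusp forms, orthonormal for $dx\,dy/y^2$. Their eigenvalues $1/4+r_j^2$ satisfy $r_j>1.9$ and $\#\{j:r_j\le T\}\ll T^2$. Write
\[
u_j(x+iy)=\sum_{D\equiv1\ (24)}\rho_j(D)\,W_{\frac{\sgn D}4,ir_j}\Big(\frac{\pi|D|y}6\Big)e\Big(\frac{Dx}{24}\Big),
\]
where $W_{\kappa,\mu}$ is the Whittaker function, and put
\[
b_j(D):=\sqrt{\frac{\pi|D|}{72}}\;\Big|\Gamma\Big(\frac12+\frac{\sgn D}4+ir_j\Big)\Big|\,\rho_j(D),\qquad a_j:=\frac{4\sqrt6}{\pi^2}\,\overline{b_j(1)}.
\]
Let $D_n:=1-24n$. We identify functions of $n\ge1$ with functions of the negative integers $D\equiv1\pmod{24}$ by $D=D_n$. For such functions and $X\ge1$, set
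\[
\langle f_1,f_2\rangle_X:=\frac1X\sum_{X\le n<2X}f_1(n)\overline{f_2(n)},\qquad\|f\|_X^2:=\langle f,f\rangle_X.
\]

Since $|\Gamma(\frac14+ir)\Gamma(\frac34+ir)|=\pi\sqrt{2/\cosh2\pi r}$, the Kuznetsov formula \cite[Theorem 4.1]{AA2} takes the following form (see also \cite[Section 2]{AW}).

\begin{thm}[Ahlgren--Andersen]
For $n\ge1$ and $\phi\in C_c^\infty(0,\infty)$, we have
\begin{equation}\label{kuz}
\frac1{\sqrt3}\sum_{c=1}^\infty\frac{A_c(n)}c\phi\Big(\frac\lambda c\Big)=\sum_ja_jb_j(D_n)\sqrt{\cosh2\pi r_j}\int_0^\infty K_{2ir_j}(u)\phi(u)\frac{du}u.
\end{equation}
\end{thm}

Let $q$ be squarefree and prime to $6$. The Hecke operator $\prod_{p\mid q}T_{p^2}$ of \cite[Section 2.6]{AA2} acts on normalized coefficients by
\begin{equation}\label{hecke}
(\mathcal T_qb)(D):=\sum_{q_1q_2q_3=q}\frac1{\sqrt{q_2}}\Big(\frac{12D}{q_2}\Big)\,b\Big(\frac{q_1^2D}{q_3^2}\Big),
\end{equation}
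where $b$ vanishes at non-integers. Thus $\mathcal T_qb_j=\nu_j(q)b_j$, with $\nu_j(q)=\prod_{p\mid q}\nu_j(p)$ real. If $a_j\ne0$, the Shimura lift of \cite[Section 5]{AA2} gives a nonzero Maass cusp form of weight zero on $\Gamma_0(6)$ with Hecke eigenvalues $(\frac{12}p)\nu_j(p)$. Apply to this form the Kim--Sarnak bound \cite{KS}, and apply Rankin--Selberg theory to the form and to its symmetric square lift \cite{GJ}. Using $\nu^4=(\nu^2-1)^2+2\nu^2-1$, we obtain
\begin{equation}\label{eigen}
|\nu_j(p)|\le2p^{7/64},\qquad\sum_{p\ge5}\frac{\nu_j(p)^2}p=\infty,\qquad\sum_{p\ge5}\frac{\nu_j(p)^4}{p^s}\ge2\log\frac1{s-1}-O_j(1)
\end{equation}
as $s\to1^+$.

Let $G$ be the metaplectic double cover of $SL_2(\R)$, and let $\Gamma$ be the preimage of $SL_2(\Z)$. Then $\chi$ is a character of $\Gamma$. Let $\nn(x),\ba(y),\nb(s)$ be the one-parameter subgroups of $G$ lying over
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\begin{pmatrix}1&0\\s&1\end{pmatrix}.
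\]
Let $\mathcal H$ be the space of functions with $F(\gamma g)=\chi(\gamma)F(g)$ for $\gamma\in\Gamma$ that are square integrable for the invariant probability measure on $\Gamma\backslash G$. Each $u_j$ lifts to a vector $U_j\in\mathcal H$ of weight $1/2$, with $U_j(\nn(x)\ba(y))=u_j(x+iy)$ and $\|U_j\|^2=3/\pi$. Under right translation, the $U_j$ generate mutually orthogonal irreducible subspaces $\mathcal H_j$, and $\mathcal H_j$ is a unitary principal series with parameter $r_j$.

The following description of $\mathcal H_j$ is standard. We include a proof because we need the exact normalization.

\begin{lemma}\label{kirillov}
There is a linear map $h\mapsto F_{j,h}$ from $C_c^\infty(\R\setminus\{0\})$ to the smooth vectors of $\mathcal H_j$ such that $\|F_{j,h}\|^2=\int_\R|h(\xi)|^2d\xi$ and
\begin{equation}\label{Fexp}
F_{j,h}(\nn(x)\ba(y))=\sqrt y\sum_Db_j(D)\,h\Big(\frac{Dy}{24}\Big)e\Big(\frac{Dx}{24}\Big).
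\end{equation}
With $\vartheta:=\xi\,d/d\xi$, the derivatives at $s=0$ of right translation by $\nn(s)$, $\ba(e^s)$ and $\nb(s)$ act on $h$ by
\[
2\pi i\xi,\qquad\vartheta+\frac12,\qquad\mathcal L_j:=\frac i{2\pi\xi}(\vartheta^2+r_j^2),
\]
respectively.
\end{lemma}

\begin{proof}
Write $r=r_j$. Realize the principal series as a space of functions on $G$ with $f(\nn(x)\ba(y)g)=y^{1/2+ir}f(g)$ and with the central character of $\mathcal H$. Let $\sigma$ be the standard lift of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and write $f(t):=f(\sigma\nn(t))$. The invariant norm is that of $L^2(\R,dt)$, and every Schwartz function is a smooth vector. The vector of weight $1/2$ is
\[
f_0(t)=(1+t^2)^{-1/2-ir}\Big(\frac{t+i}{|t+i|}\Big)^{-1/2}.
\]
It has $\int|f_0|^2=\pi$, and by \cite[3.384.9]{GR},
\[
\widehat f_0(\xi):=\int_\R f_0(t)e(-\xi t)\,dt=\frac{e^{-\pi i/4}\pi^{1/2+ir}|\xi|^{ir-1/2}}{\Gamma(\frac12+\frac{\sgn\xi}4+ir)}W_{\frac{\sgn\xi}4,ir}(4\pi|\xi|).
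\]
Let $\iota$ be the intertwining map onto $\mathcal H_j$ with $\iota f_0=U_j$. Then $\|\iota f\|^2=3\pi^{-2}\int|f|^2$.

Put $m=D/24$. The $m$-th Fourier coefficient of $\iota f$ is a fixed multiple of the Jacquet integral $\int f(\sigma\nn(t)g)e(-mt)\,dt$. Indeed, this holds for $f_0$, hence for its translates, and hence by continuity for all smooth $f$. At $g=\ba(y)$ the Jacquet integral equals $y^{1/2-ir}\widehat f(my)$. Computing the multiple from $f=f_0$, we get
\[
\iota f(\nn(x)\ba(y))=\frac{\sqrt3}\pi\sqrt y\sum_D\varepsilon_{\sgn D}\,b_j(D)\,|my|^{-ir}\widehat f(my)e(mx),
\]
with constants $\varepsilon_\pm$ of modulus one. Define $F_{j,h}:=\iota f$, where
\[
\widehat f(\xi)=\frac\pi{\sqrt3}\,\overline{\varepsilon_{\sgn\xi}}\,|\xi|^{ir}h(\xi).
\]
This gives \eqref{Fexp}, the formula for the norm, and the first two actions.

For fixed $t$ and small $s$, the translate of $f$ by $\nb(s)$ is $(1+st)^{-1-2ir}f(t/(1+st))$. Its derivative at $s=0$ is $-(1+2ir)tf-t^2f'$, which has Fourier transform $\frac i{2\pi\xi}\vartheta(\vartheta-2ir)\widehat f$. Conjugating this operator by $|\xi|^{ir}$ gives $\mathcal L_j$.
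\end{proof}

Finally, we recall that long closed horocycles equidistribute. Let $\Gamma'$ have finite index in $SL_2(\Z)$, and let $\Phi$ be bounded and continuous on $\Gamma'\backslash SL_2(\R)$. Then the mean of $\Phi(\nn(x)\ba(y))$ over a period in $x$ tends to the mean of $\Phi$ as $y\to0$ \cite{S}. Moreover \cite{FF,St}, there are absolute constants $d,\delta_0>0$ such that for $\Gamma'=SL_2(\Z)$ and $0<y\le1$,
\begin{equation}\label{horo}
\int_0^1\Phi(\nn(x)\ba(y))\,dx=\int\Phi+O\big(\|\Phi\|_{C^d}\,y^{\delta_0}\big).
\end{equation}
Here $\|\Phi\|_{C^d}$ is the largest sup norm of the Lie derivatives of $\Phi$ of order at most $d$, taken in a fixed basis.

\section{Proof of Theorem \ref{sieve}}\label{s3}

Let $S$ denote the left side of the inequality. Fix $V\in C_c^\infty(0,\infty)$ with $V=1$ on $[1,4]$, and put
\[
Z:=T\Delta,\qquad h(\xi):=|\xi|^{iT}V(|\xi|/Z),\qquad F:=\sum_{T\le r_j\le T+\Delta}x_jF_{j,h}.
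\]
For $T\le r_j\le T+\Delta$ we have
\[
(\vartheta^2+r_j^2)h(\xi)=|\xi|^{iT}\big((r_j^2-T^2)V+2iT\vartheta V+\vartheta^2V\big)(|\xi|/Z)\ll Z.
\]
Hence $h$ and $\mathcal L_jh$ are bounded and supported in $|\xi|\asymp Z$. Let $F'$ be the derivative of $F$ along $\nb(s)$. By Lemma \ref{kirillov} and the orthogonality of the spaces $\mathcal H_j$,
\begin{equation}\label{Fnorm}
\|F\|^2+\|F'\|^2\ll Z\sum|x_j|^2.
\end{equation}

Put $Y:=24Z/X$. If $Y\le y\le2Y$ and $X\le|D|\le2X$, then $|h(Dy/24)|=1$. So \eqref{Fexp} and Parseval's identity give
\[
yS\le\int_0^1|F(\nn(x)\ba(y))|^2dx\le2\int_0^1\int_0^1\big(|F|^2+|F'|^2\big)(\nn(x)\ba(y)\nb(s))\,ds\,dx.
\]
Integrate against $dy/y^2$. Since $dx\,dy\,ds/y^2$ is a Haar measure in these coordinates, we get
\[
S\ll\int_\Omega\big(|F|^2+|F'|^2\big)\,dg,
\]
where
\[
\Omega:=\{\nn(x)\ba(y)\nb(s):0\le x<1,\ Y\le y\le2Y,\ 0\le s\le1\}.
\]

It remains to count the points of an orbit $\Gamma g$ that lie in $\Omega$. Such a point has bottom row $y^{-1/2}(s,1)$, which is a primitive vector of the unimodular lattice $\Z^2g$. The bottom row determines the point, because $0\le x<1$. Two distinct rows of this kind are not proportional, so their determinant satisfies $|s-s'|/\sqrt{yy'}\ge1$. Thus $|s-s'|\ge Y$, and there are at most $1+1/Y$ such points. By \eqref{Fnorm},
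\[
S\ll(1+1/Y)\,Z\sum|x_j|^2\ll(T\Delta+X)\sum|x_j|^2.
\]
This completes the proof. \qed

\vspace{0.1in}

We record three consequences. First, for $1\le\Delta\le T$,
\begin{equation}\label{LS}
\Big\|\sum_{T\le r_j\le T+\Delta}x_jb_j\Big\|_X^2\ll\Big(1+\frac{T\Delta}X\Big)\sum_{T\le r_j\le T+\Delta}|x_j|^2.
\end{equation}
Next, the choice $x_j=\overline{b_j(D)}$ and $X=|D|$ gives $\sum_{T\le r_j\le T+\Delta}|b_j(D)|^2\ll|D|+T\Delta$. Hence
\begin{equation}\label{abound}
\sum_{T\le r_j\le T+\Delta}|a_j|^2\ll T\Delta,
\end{equation}
and, for each $n$,
\begin{equation}\label{absconv}
\sum_j|a_jb_j(D_n)|\,r_j^{-5/2}<\infty.
\end{equation}

\section{Proof of Theorem \ref{upper}}\label{s4}

We first expand $E_\alpha(n)$ in terms of the functions
\[
H_j(\alpha):=\sqrt{\alpha\cosh2\pi r_j}\int_0^{1/\alpha}K_{2ir_j}(u)\,w(u)\,u^{-3/2}\,du.
\]
The power series of the Bessel function gives, for $r>1$ and $u>0$,
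\begin{equation}\label{Kseries}
\sqrt{\cosh2\pi r}\,K_{2ir}(u)\frac{w(u)}u=\re\big(\mu(r)u^{-2ir}\Phi_r(u)\big),
\end{equation}
where
\[
\mu(r):=2^{2ir}\Gamma(2ir)\sqrt{\cosh2\pi r},\qquad\Phi_r(u):=\frac{w(u)}u\sum_{k\ge0}\frac{(u/2)^{2k}}{k!\,(1-2ir)_k}=:\sum_{\ell\ge0}d_\ell(r)u^\ell.
\]
We have $|\mu(r)|\asymp r^{-1/2}$. The function $\Phi_r$ is entire, and $\Phi_r(u)=w(u)/u+O(1/r)$ on each fixed disc. Integrating term by term, we get
\begin{equation}\label{Hseries}
H_j(\alpha)=\re\sum_{\ell\ge0}\beta_{j,\ell}\,\alpha^{2ir_j-\ell},\qquad\beta_{j,\ell}:=\frac{\mu(r_j)d_\ell(r_j)}{\ell+\frac12-2ir_j}\ll r_j^{-3/2}\Big(\frac{\alpha_0}2\Big)^\ell,
\end{equation}
where the bound follows from Cauchy's estimate on $|u|=2/\alpha_0$. In particular, $H_j(\alpha)\ll r_j^{-3/2}$ for $\alpha\ge\alpha_0$.

\begin{lemma}\label{expansion}
For $n\ge1$ and $\kappa\in C_c^\infty(0,\infty)$, we have
\[
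\int_0^\infty E_\alpha(n)\kappa(\alpha)\,d\alpha=\sum_ja_jb_j(D_n)\int_0^\infty H_j(\alpha)\kappa(\alpha)\,d\alpha.
\]
\end{lemma}

\begin{proof}
The assertion is \eqref{kuz} for the function
\[
\phi(u)=u^{-1/2}w(u)\int_0^{1/u}\sqrt\alpha\,\kappa(\alpha)\,d\alpha.
\]
This function is smooth and vanishes for large $u$, but near $0$ it is a constant multiple of $u^{-1/2}w(u)$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(0,1]$ and $\theta=1$ on $[2,\infty)$. Apply \eqref{kuz} to $\phi(u)\theta(u/\varrho)$ and let $\varrho\to0$.

The left side has the required limit by partial summation, because \eqref{exact} converges. On the right side, insert \eqref{Kseries} and integrate by parts three times in $\log u$. This shows that the omitted function $\phi(u)(1-\theta(u/\varrho))$ contributes $O_\kappa(|a_jb_j(D_n)|\varrho^{1/2}r_j^{-7/2})$ to the $j$-th term. The sum of these contributions tends to $0$ by \eqref{absconv}.
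\end{proof}

For $U\ge1$ define the finite sum
\[
E_\alpha^U:=\sum_{r_j\le U}a_jH_j(\alpha)\,b_j.
\]

\begin{proposition}\label{key}
Let $X\ge1$, $A\ge\alpha_0$ and $1\le U\le X^{1/4}$. Put $Q:=2+A\sqrt X$. Then
\begin{align}
\|E_A-E_A^U\|_X&\ll U^{-1/2}+Q^{1/6+\e}X^{-1/3},\label{key1}\\
\Big\|\sup_{A\le\alpha\le2A}|E_\alpha|\Big\|_X&\ll\log Q+Q^{1/6+\e}X^{-1/3},\label{key2}\\
\int_A^{2A}\|E_\alpha-E_\alpha^U\|_X^2\frac{d\alpha}\alpha&\ll\frac1U+\frac{\log Q}X.\label{key3}
\end{align}
\end{proposition}

\begin{proof}
Fix a smooth function $\psi\ge0$ supported in $[0,1]$ with $\int\psi=1$. Let $T\ge1$ satisfy $\sqrt X\ll T\ll Q$, and put
\[
E_{\alpha,T}(n):=\sqrt{\alpha/\lambda}\int R(n,\alpha\lambda e^{s/T})\psi(s)\,ds=\int E_{\alpha e^{s/T}}(n)\,e^{-s/2T}\psi(s)\,ds.
\]
For $A\le\alpha\le2A$ and $X\le n<2X$ we have $N:=\alpha\lambda\asymp Q$. Lehmer's bound $|A_c(n)|\le\tau(c)\sqrt c$ \cite[Theorem 8]{L}, where $\tau$ is the divisor function, gives
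\begin{equation}\label{unsmooth}
|E_\alpha(n)-E_{\alpha,T}(n)|\ll\frac{\sqrt N}\lambda\sum_{N<c\le Ne^{1/T}}\tau(c)\frac\lambda c\ll\frac{Q^{1/2+\e}}T.
\end{equation}

Let $\Psi(z):=\int\psi(s)e^{zs}ds$. By Lemma \ref{expansion} and \eqref{Hseries},
\begin{equation}\label{smooth}
E_{\alpha,T}=\sum_ja_jH_{j,T}(\alpha)b_j,\qquad H_{j,T}(\alpha):=\re\sum_{\ell\ge0}\beta_{j,\ell}\Psi\Big(\frac{2ir_j-\ell-\frac12}T\Big)\alpha^{2ir_j-\ell}.
\end{equation}
For $\re z\le0$ we have $\Psi(z)\ll(1+|z|)^{-2}$ and $\Psi(z)=1+O(|z|)$. Hence
\[
H_{j,T}(\alpha)\ll r_j^{-3/2}(1+r_j/T)^{-2},\qquad H_{j,T}(\alpha)-H_j(\alpha)\ll r_j^{-1/2}T^{-1}.
\]
Applying \eqref{LS} and \eqref{abound} to dyadic blocks $P<r_j\le2P$, we find that
\begin{equation}\label{low}
\Big\|\sum_{r_j\le U}a_jH_{j,T}(\alpha)b_j-E_\alpha^U\Big\|_X\ll\frac{U^{1/2}}T\ll U^{-1/2}
\end{equation}
and
\[
\Big\|\sum_{r_j>U}a_jH_{j,T}(\alpha)b_j\Big\|_X\ll\sum_{P=U,2U,4U,\dots}\frac{P^{-1/2}+(P/X)^{1/2}}{(1+P/T)^2}\ll U^{-1/2}+\Big(\frac TX\Big)^{1/2}.
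\]
Take $T=(QX)^{1/3}$, which is allowed since $X\ll Q^2$. Then $Q^{1/2}/T=(T/X)^{1/2}=Q^{1/6}X^{-1/3}$, and \eqref{key1} follows.

For the other two bounds we separate $\alpha$ from $n$. Write $\alpha=Ae^t$. By \eqref{smooth}, $E_{\alpha,T}$ is a sum, over $\ell\ge0$ and both signs, of $(\alpha_0/2\alpha)^\ell$ times a series of the form
\begin{equation}\label{model}
\sum_jx_je^{\pm2ir_jt}b_j,\qquad x_j\ll|a_j|r_j^{-3/2}(1+r_j/T)^{-2}.
\end{equation}
The $x_j$ do not depend on $t$ or $n$, and their bound is uniform in $\ell$. Since $(\alpha_0/2\alpha)^\ell\le2^{-\ell}$, it suffices to treat one series \eqref{model}. For real $k\ge1$ and any numbers $|\theta_j|\le2$, the bounds \eqref{LS} and \eqref{abound} with $\Delta=1$ give
\begin{equation}\label{window}
\Big\|\sum_{k<r_j\le k+1}\theta_jx_jb_j\Big\|_X^2\ll\Big(\frac1{k^2}+\frac1{kX}\Big)\Big(1+\frac kT\Big)^{-4}.
\end{equation}

To prove \eqref{key2}, keep $T=(QX)^{1/3}$. For integers $k\ge1$ put
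\[
f_k(t):=\sum_{k<r_j\le k+1}x_je^{\pm2i(r_j-k)t}b_j.
\]
The series \eqref{model} is at most $\sum_k|f_k(t)|$ in absolute value. For each $n$ we have
\[
\sup_{0\le t\le1}|f_k(t)|^2\le2\int_0^1\big(|f_k(t)|^2+|f_k'(t)|^2\big)dt,
\]
and \eqref{window} applies to both $f_k(t)$ and $f_k'(t)$. Therefore
\[
\sum_{k\ge1}\Big\|\sup_{0\le t\le1}|f_k(t)|\Big\|_X\ll\sum_{k\ge1}\Big(\frac1k+\frac1{\sqrt{kX}}\Big)\Big(1+\frac kT\Big)^{-2}\ll\log2T+\Big(\frac TX\Big)^{1/2}.
\]
Together with \eqref{unsmooth}, this proves \eqref{key2}.

To prove \eqref{key3}, take $T=Q$. Then \eqref{unsmooth} is $O(Q^{-1/4})=O(U^{-1/2})$, and \eqref{low} handles the terms with $r_j\le U$. For the remaining terms we use Gallagher's inequality \cite[Lemma 1]{Ga},
\[
\int_0^1\Big|\sum_jz_je^{\pm2ir_jt}\Big|^2dt\ll\int_\R\Big|\sum_{k<r_j\le k+1}z_j\Big|^2dk,
\]
valid when $\sum|z_j|<\infty$. Take $z_j=x_jb_j(D_n)$ for $r_j>U$ and $z_j=0$ otherwise. Averaging over $n$ and using \eqref{window} gives the bound $O(U^{-1}+X^{-1}\log Q)$.
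\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Let $X$ be a power of $2$. It suffices to construct $M(n)$ for $X\le n<2X$ with $\|M\|_X\ll1$. The function $w(x)/x$ is positive, tends to $1$ at $0$, and is eventually increasing. Hence
\begin{equation}\label{wprop}
w(x)\gg x,\qquad w(x/k)\ll w(x)/k\qquad(x>0,\ k\ge1).
\end{equation}

First suppose that $N\ge\lambda$. Put $Q_k:=2+2^k\sqrt X$ and
\[
M_1(n)^2:=\sum_{k\ge0}\frac{\sup_{2^k\le\alpha\le2^{k+1}}|E_\alpha(n)|^2}{\big((\log Q_k)^{3/2+\e}+Q_k^{1/6+\e}X^{-1/3}\big)^2}.
\]
By \eqref{key2} with $\e/2$ in place of $\e$,
\[
\|M_1\|_X^2\ll\sum_{k\ge0}\big((\log Q_k)^{-1-2\e}+Q_k^{-\e}\big)\ll1.
\]
Write $N=\alpha\lambda$ with $2^k\le\alpha<2^{k+1}$. Then $N\asymp Q_k$, and by \eqref{wprop},
\[
|R(n,N)|=\frac\lambda{\sqrt N}|E_\alpha(n)|\ll\sqrt N\,w\Big(\frac\lambda{N+1}\Big)|E_\alpha(n)|.
\]
So the required bound holds in this range with a constant multiple of $M_1(n)$.

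Now suppose that $N<\lambda$. Let $C$ run over the powers of $2$ up to $\lambda(2X)$, and put
\[
S_C(n):=\max_{C\le C'<2C}\Big|\sum_{C\le c\le C'}\frac{A_c(n)}{\sqrt c}\Big|.
\]
Since $C^2\ll X$, the classical large sieve for the fractions $d/c$ \cite[Theorem 7.7]{IK}, in its dual form, gives $\|\sum_{c\in I}A_c/\sqrt c\|_X^2\ll\#I$ for each set of integers $I\subset[C,2C)$. Every initial segment of $[C,2C)$ is a disjoint union of dyadic intervals of distinct lengths. The Cauchy--Schwarz inequality therefore gives $\|S_C\|_X^2\ll C(\log2C)^2$, as in the Rademacher--Menshov theorem. It follows that
\[
M_2(n)^2:=\sum_C\frac{S_C(n)^2}{C(\log2C)^{3+2\e}}
\]
satisfies $\|M_2\|_X\ll1$. By partial summation and \eqref{wprop},
\begin{align*}
|R(n,N)-R(n,\lambda)|&\ll\sum_{C>N/2}w\Big(\frac\lambda{\max(C,N+1)}\Big)S_C(n)\ll w\Big(\frac\lambda{N+1}\Big)\sum_{C>N/2}\frac NCS_C(n)\\
&\ll M_2(n)\sqrt N\,w\Big(\frac\lambda{N+1}\Big)(\log2N)^{3/2+\e}.
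\end{align*}
Also,
\[
|R(n,\lambda)|=\sqrt\lambda\,|E_1(n)|\ll\sqrt N\,w\Big(\frac\lambda{N+1}\Big)|E_1(n)|,
\]
and $\|E_1\|_X\ll1$ by \eqref{key1} with $A=U=1$. We may thus take $M$ to be a constant multiple of $M_1+M_2+|E_1|$. Every constant in this argument is effective. \qed

\section{Proof of Theorem \ref{meansquare}}\label{s5}

Define
\begin{equation}\label{vdef}
v(\alpha):=\sum_j|a_j|^2H_j(\alpha)^2.
\end{equation}
By \eqref{abound} and \eqref{Hseries}, the terms with $r_j>U$ contribute $O(1/U)$, uniformly for $\alpha\ge\alpha_0$. So $v$ is continuous, and it is bounded on $[\alpha_0,\infty)$. We will need the fact that the sequences $b_j$ are nearly orthonormal.

\begin{lemma}\label{orth}
There are absolute constants $B,\delta_1>0$ such that
\[
\langle b_j,b_k\rangle_X=\mathbf 1_{j=k}+O\big((r_jr_k)^BX^{-\delta_1}\big).
\]
\end{lemma}

\begin{proof}
For a smooth vector $F\in\mathcal H$, let $\mathcal S_i(F)$ be its $L^2$ Sobolev norm of order $i$. We first show that $\sup|F|\ll\mathcal S_3(F)$. Let $g=\nn(x)\ba(y)\mathbf k$, where $y\ge\sqrt3/2$ and $\mathbf k$ lies over $SO(2)$. A unit ball about $g$ covers each point of $\Gamma\backslash G$ at most $O(y)$ times, so Sobolev's inequality gives $|F(g)|\ll y^{1/2}\mathcal S_2(F)$. Applying this to the first derivatives of $F$, we get
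\[
|e(1/24)-1|\,|F(g)|=|F(g\,\mathbf k^{-1}\nn(1/y)\mathbf k)-F(g)|\ll y^{-1/2}\mathcal S_3(F),
\]
as claimed.

Let $0<\varrho\le1/4$, and let $h$ be supported in $[-3,-1/2]$ with $h^{(i)}\ll_i\varrho^{-i}$ for all $i\ge0$. Lemma \ref{kirillov} gives $\mathcal S_i(F_{j,h})\ll_i(r_j/\varrho)^{2i}$. Apply \eqref{horo} to $\Phi=F_{j,h}\overline{F_{k,h}}$ with $y=1/X$. With $B:=2d+6$, we get
\begin{equation}\label{smoothorth}
\frac1X\sum_Db_j(D)\overline{b_k(D)}\,\Big|h\Big(\frac D{24X}\Big)\Big|^2=\mathbf 1_{j=k}\int|h|^2+O\big((r_jr_k)^B\varrho^{-2B}X^{-\delta_0}\big).
\end{equation}

We may assume that $\delta_0\le1$. Put $\delta_1:=\delta_0/(2B+1)$ and $\varrho:=X^{-\delta_1}/4$, so that the error term is $O((r_jr_k)^B\varrho)$. The points $D_n/24X$ with $X\le n<2X$ lie within $\varrho/2$ of $[-2,-1]$. Choose $0\le h\le1$ equal to $1$ within $\varrho/2$ of this interval and supported within $\varrho$ of it. Then the left side of \eqref{smoothorth} differs from $\langle b_j,b_k\rangle_X$ only in terms with $D/24X$ within $\varrho$ of $-1$ or $-2$. These terms contribute $O((r_jr_k)^B\varrho)$, by the Cauchy--Schwarz inequality and the diagonal case of \eqref{smoothorth} for bump functions of width $O(\varrho)$.
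\end{proof}

\subsection{Proof of parts (1) and (2)}
By \eqref{abound} and the bound for the number of $r_j$, we have $\sum_{r_j\le U}|a_jH_j(\alpha)|\ll U^{1/2}$. Lemma \ref{orth} now gives
\[
\|E_\alpha^U\|_X^2=v(\alpha)+O\big(U^{-1}+U^{2B+1}X^{-\delta_1}\big)\qquad(\alpha\ge\alpha_0).
\]
Take $U=X^{\delta_1/(2B+2)}$. If $\alpha\le X^{3/2-\e}$, then \eqref{key1}, with $\e/24$ in place of $\e$, gives
\begin{equation}\label{approx}
\|E_\alpha-E_\alpha^U\|_X\ll U^{-1/2}+X^{-\e/12}.
\end{equation}
This proves part (1). Part (2) follows in the same way from \eqref{key3}, since $\log Q=o(X)$.

\subsection{Positivity of $v$, and proof of part (3)}
Put $\omega(\alpha):=\alpha w(1/\alpha)>0$. In \eqref{Hseries}, use $\Phi_r(u)=w(u)/u+O(1/r)$ and
\[
\frac1{\ell+\frac12-2ir}=\frac1{-2ir}+O\Big(\frac{\ell+1}{r^2}\Big).
\]
This gives, locally uniformly in $\alpha$,
\begin{equation}\label{Hasym}
\frac{H_j(\alpha)}{\omega(\alpha)}=\re\Big(\frac{\mu(r_j)}{-2ir_j}\alpha^{2ir_j}\Big)+O(r_j^{-5/2}).
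\end{equation}

Suppose that $v(\alpha_1)=0$, so that $a_jH_j(\alpha_1)=0$ for all $j$. By \eqref{Hasym}, locally uniformly in $t\in\R$,
\[
\sum_\pm\frac{H_j(\alpha_1e^{\pm t})}{\omega(\alpha_1e^{\pm t})}=2\cos(2r_jt)\frac{H_j(\alpha_1)}{\omega(\alpha_1)}+O(r_j^{-5/2}).
\]
Fix $n$ with $\alpha_1\lambda\ne1$. Multiply by $a_jb_j(D_n)$ and sum over $j$. The main terms vanish, so by \eqref{absconv} the series converges locally uniformly. Lemma \ref{expansion} then shows that
\begin{equation}\label{sym}
t\longmapsto\sum_\pm\frac{E_{\alpha_1e^{\pm t}}(n)}{\omega(\alpha_1e^{\pm t})}
\end{equation}
agrees almost everywhere with a continuous function.

On the other hand, for $N=\alpha\lambda$ we have
\[
\frac{E_\alpha(n)}{\omega(\alpha)}=\frac{R(n,N)}{\sqrt N\,w(\lambda/N)}.
\]
As a function of $N$, this is continuous except for a jump of size $|A_c(n)|/(\sqrt3\,c)$ at each integer $N=c$. Now $A_1(n)=1$, while $|A_c(n)|<c$ for $c\ge2$. At the point $t$ with $\alpha_1e^t\lambda=1$, one term of \eqref{sym} therefore jumps by $1/\sqrt3$, and the other jumps by strictly less. This is a contradiction. Hence $v(\alpha)>0$ for all $\alpha$.

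In particular, there is a $j$ with $a_j\ne0$. Since $d_0(r_j)=1$, we have $\beta_{j,0}\ne0$, and
\[
H_j(\alpha)=\re(\beta_{j,0}\alpha^{2ir_j})+O(1/\alpha).
\]
So $\int_A^{2A}H_j(\alpha)^2\,d\alpha/\alpha\gg1$ for large $A$. For bounded $A\ge\alpha_0$, the lower bound in part (3) follows from the continuity and positivity of $v$. \qed

\section{Proof of Theorem \ref{typical}}\label{s6}

\subsection{Proof of part (1)}
The coefficients $b_j(D_n)$ have mean square $1$, but we will show that most of them are small. Radziwi\l\l{} and Soundararajan \cite{RS} proved a quantitative statement of this kind for the central $L$-values of quadratic twists of an elliptic curve. We need only a qualitative one, which follows from a variance computation.

\begin{lemma}\label{Lone}
If $a_j\ne0$, then $\frac1X\sum_{X\le n<2X}|b_j(D_n)|\to0$ as $X\to\infty$.
\end{lemma}

\begin{proof}
Let $q$ be squarefree and prime to $6$. We first show that
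\begin{equation}\label{twist}
\lim_{X\to\infty}\frac1X\sum_{X\le n<2X}\Big(\frac{12D_n}q\Big)|b_j(D_n)|^2=\prod_{p\mid q}z_p,\qquad z_p:=\frac{p-1}{p+1}\cdot\frac{\nu_j(p)}{\sqrt p}.
\end{equation}
On $\mathcal H$, the operator $\prod_{p\mid q}T_{p^2}$ is the double coset operator
\[
F(g)\longmapsto\frac1q\sum_{\gamma\in\Gamma_0(q^2)\backslash\Gamma}\overline{\chi(\gamma)}\,F(\ba(q^2)\gamma g),
\]
where $\Gamma_0(q^2)$ stands for its preimage in $\Gamma$. It commutes with right translation, so it acts on $\mathcal H_j$ by $\nu_j(q)$.

Take $F=F_{j,h}$, and compute inner products with the probability measure on a finite cover of $\Gamma\backslash G$. The substitution $g\mapsto\gamma^{-1}g$ shows that all $\prod_{p\mid q}p(p+1)$ terms of the sum have the same inner product with $F$. Exactly $\prod_{p\mid q}(p-1)$ of the cosets $\Gamma\ba(q^2)\gamma$ are represented by translations $\nn(k/q)$ with $(k,q)=1$. Their contribution $F^*$ is the one that gives the term $q_2=q$ in \eqref{hecke}. Thus $F^*$ has the expansion \eqref{Fexp} with coefficients $q^{-1/2}(\frac{12D}q)b_j(D)$, and
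\[
\langle F^*,F\rangle=\nu_j(q)\|F\|^2\prod_{p\mid q}\frac{p-1}{p(p+1)}.
\]
Equidistribution of closed horocycles, applied to the bounded function $F^*\overline F$, gives \eqref{twist} with the smooth weight $|h(D/24X)|^2$. The weight is removed as in Lemma \ref{orth}.

Now let $\mathcal P$ be a finite set of primes $p\ge5$, and put
\[
Y(n):=\sum_{p\in\mathcal P}z_p\Big(\frac{12D_n}p\Big),\qquad\Sigma:=\sum_{p\in\mathcal P}z_p^2.
\]
A product of two distinct symbols $(\frac{12D_n}p)$ has mean zero in $n$, so $\limsup\|Y\|_X^2\le\Sigma$. By \eqref{twist}, the functions $(\frac{12D_n}p)-z_p$ are asymptotically orthogonal for the weight $|b_j(D_n)|^2$, and their mean squares are asymptotically at most $1$. Hence $\limsup\|(Y-\Sigma)b_j\|_X^2\le\Sigma$. Since $\Sigma|b_j|\le|Y||b_j|+|(Y-\Sigma)b_j|$, the Cauchy--Schwarz inequality gives
\[
\limsup_{X\to\infty}\frac1X\sum_{X\le n<2X}|b_j(D_n)|\le\frac2{\sqrt\Sigma}.
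\]
By \eqref{eigen}, we can make $\Sigma$ arbitrarily large.
\end{proof}

The estimate \eqref{approx} holds for any fixed $U\ge1$ once $X$ is large. So, uniformly for $\alpha_0\le\alpha\le X^{3/2-\e}$,
\[
\frac1X\sum_{X\le n<2X}|E_\alpha(n)|\ll U^{-1/2}+X^{-\e/12}+\sum_{r_j\le U}\frac{|a_j|}X\sum_{X\le n<2X}|b_j(D_n)|.
\]
Let $X\to\infty$, using Lemma \ref{Lone}, and then let $U\to\infty$. \qed

\subsection{Proof of part (2)}
Fix $\alpha$. Since $v(\alpha)>0$, there is an index $i$ with $a_iH_i(\alpha)\ne0$. In this proof, implied constants may depend on $\alpha$ and $i$.

We first find large Hecke eigenvalues, by an argument in the spirit of Murty \cite{Mu}. Let $p_1<p_2<\cdots$ be the primes $p\ge5$ with $|\nu_i(p)|\ge1.1$. Since $1.1^4<2$, the last estimate in \eqref{eigen} gives $\sum_k\nu_i(p_k)^4/p_k=\infty$. The first estimate then gives $\sum_kp_k^{-9/16}=\infty$. Hence $p_k\le k^2$ for infinitely many $k$. For a large such $k$, put $q:=p_1\cdots p_k$. Then
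\[
q\le k^{2k},\qquad|\nu_i(q)|\ge1.1^k.
\]

Set $U:=q^4$ and $X:=q^{B'}$, where $B'$ is a sufficiently large absolute constant. For $X\le n<2X$, a term of \eqref{hecke} involves distinct arguments of size $\asymp X':=Xq_1^2/q_3^2$, and $X/q^2\le X'\le q^2X$. By \eqref{key1}, the function $E_\alpha-E_\alpha^U$ has mean square $O(1/U)$ on arguments of this size. There are $3^k\le q$ terms, so
\[
\|\mathcal T_q(E_\alpha-E_\alpha^U)\|_X\ll q\cdot qU^{-1/2}=1.
\]
If $a_j\ne0$, then $|\nu_j(q)|\le q$ by \eqref{eigen}. Lemma \ref{orth} therefore gives
\[
\langle\mathcal T_qE_\alpha^U,b_i\rangle_X=\sum_{r_j\le U}a_jH_j(\alpha)\nu_j(q)\langle b_j,b_i\rangle_X=a_iH_i(\alpha)\nu_i(q)+O(qU^{B+1}X^{-\delta_1}).
\]
The error term is $O(1)$ by the choice of $B'$. Since $\|b_i\|_X\ll1$, we conclude that
\[
\|\mathcal T_qE_\alpha\|_X\gg1.1^k.
\]

Let $\mathcal M$ be the maximum of $|E_\alpha(n)|$ for $n\le2q^2X$. At most $2X/q_3^2$ integers $n\in[X,2X)$ satisfy $q_3^2\mid D_n$. Hence \eqref{hecke} gives
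\[
\|\mathcal T_qE_\alpha\|_X\le\sqrt2\,\mathcal M\prod_{p\mid q}\Big(1+\frac1{\sqrt p}+\frac1p\Big)=\mathcal Me^{o(k)}.
\]
So for infinitely many $k$ there is an $n\le2q^2X$ with $|E_\alpha(n)|\ge1.05^k$. These $n$ tend to infinity, and they satisfy $\log n\le2(B'+3)k\log k$. Thus $k$ is at least an absolute constant times $\log n/\log\log n$. Since $|R(n,\alpha\lambda)|\asymp n^{1/4}|E_\alpha(n)|$, this completes the proof. \qed

\section{Proof of Corollary \ref{round}}\label{s7}

Let $X$ be large. Put $A:=\sqrt X(\log X)^{2+\e/2}$ and $Q_k:=2+2^kA\sqrt X$. Applying \eqref{key2} to each interval $[2^kA,2^{k+1}A]$, we get
\[
\Big\|\sup_{\alpha\ge A}|R(n,\alpha\lambda)|\Big\|_X\ll\sum_{k\ge0}\Big(\frac X{Q_k}\Big)^{1/2}\big(\log Q_k+Q_k^{1/4}X^{-1/3}\big)\ll(\log X)^{-\e/4}.
\]
By Chebyshev's inequality, all but $O(X(\log X)^{-\e/2})$ integers $n\in[X,2X)$ satisfy
\[
N_0(n)\le A\lambda+1\le n(\log n)^{2+\e}.
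\]
This proves the first assertion.

Now fix $K\ge1$. By Theorem \ref{meansquare} (3), for each $X$ there is an $\alpha\in[K\sqrt X,2K\sqrt X]$ with $v(\alpha)\gg1$. Theorem \ref{meansquare} (1) and Theorem \ref{typical} (1) give
\[
\max_{X\le n<2X}|E_\alpha(n)|\ge\frac{\sum_{X\le n<2X}|E_\alpha(n)|^2}{\sum_{X\le n<2X}|E_\alpha(n)|}\to\infty\qquad(X\to\infty).
\]
In this range $|R(n,\alpha\lambda)|\asymp_K|E_\alpha(n)|$ and $\alpha\lambda\ge Kn$. So for every large $X$ there is an $n\in[X,2X)$ with $N_0(n)>Kn$. Since $K$ is arbitrary, the second assertion follows. \qed

\end{document}
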